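\documentclass[11pt]{amsart}

\usepackage[textwidth=5.4in,textheight=8.2in,centering]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ztwo}{\mathbb Z_2}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\coind}{\operatorname{coind}}
\newcommand{\B}{\mathrm B}
\newcommand{\susp}{\operatorname{susp}}

\title[The Co-Index Gap Under Suspension]{An Elementary Proof That the Co-Index Gap Under Suspension Is Unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The co-index of a free \(\Ztwo\)-space is the highest dimension of an antipodal
sphere that maps to it equivariantly. Daneshpajouh recently showed that, for
each \(n\geq 2\), some finite free simplicial \(\Ztwo\)-complex of dimension
\(n\) has co-index \(1\) while its suspension has co-index \(n+1\). His proof
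rests on Leary's metric Kan--Thurston theorem. We give a short proof that uses
only textbook algebraic topology and treats all \(n\geq 2\) at once. The
examples are finite subcomplexes of the classifying space of a single iterated
wreath product.
\end{abstract}

\maketitle

\section{Introduction}

We write \(x\mapsto -x\) for the involution of a free \(\Ztwo\)-space \(X\), and
give every sphere the antipodal action. The suspension \(\susp(X)\) is obtained
from \(X\times[-1,1]\) by collapsing each of the two ends to a point, and it
carries the free involution \([x,s]\mapsto[-x,-s]\). The co-index \(\coind(X)\)
is the supremum of those \(m\) for which \(\Sphere^m\) maps equivariantly to
\(X\). Equivariant maps can be suspended, so
\begin{equation}
\coind(\susp(X))\geq \coind(X)+1.
\label{eq:co-susp}
\end{equation}

Simonyi, Tardos, and Vre\'cica~\cite{STV} asked how far \eqref{eq:co-susp} can
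be from an equality. Their question comes from the topological approach to
graph coloring begun by Lov\'asz~\cite{Lovasz}. The two box complexes of a
graph \(G\) give the bounds
\[
\chi(G)\geq \coind(\B_0(G))+1\geq \coind(\B(G))+2;
\]
see~\cite{DM} for the definitions. Csorba~\cite{Csorba} proved that, up to
\(\Ztwo\)-homotopy equivalence, \(\B_0(G)\) is the suspension of \(\B(G)\), and
\(\B(G)\) can be any finite free simplicial \(\Ztwo\)-complex. Comparing the two
bounds therefore amounts to measuring the gap in \eqref{eq:co-susp} for finite
complexes.

A gap of \(1\) was obtained from surfaces in~\cite[Section~5]{STV}, and a gap of
\(2\) from Brieskorn manifolds by Daneshpajouh and
Meunier~\cite[Proposition~8.1]{DM}. Daneshpajouh then settled the question with
the following theorem, of which we give a simpler proof.

\begin{theorem}[Daneshpajouh {\cite[Theorem~1]{Dan}}]\label{thm:main}
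Let \(n\geq 2\). Some finite free simplicial \(\Ztwo\)-complex \(\mathcal K\) of
dimension \(n\) satisfies
\[
\coind(\mathcal K)=1
\qquad\text{and}\qquad
\coind(\susp(\mathcal K))=n+1.
\]
\end{theorem}

Csorba's results translate this into a statement about graphs.

\begin{corollary}[{\cite[Corollary~1]{Dan}}]
Let \(n\geq 2\). Some graph \(G\) has \(\coind(\B(G))=1\) and
\(\coind(\B_0(G))=n+1\).
\end{corollary}

For \(n\geq 3\), the complex used in~\cite{Dan} is a finite aspherical homology
\(n\)-sphere with a free involution. It is supplied by Leary's locally CAT(0)
version~\cite{Leary} of the Kan--Thurston theorem~\cite{KT}, together with a
naturality property that has to be read off from Leary's construction. The case
\(n=2\) is quoted from~\cite{STV}.

Our proof needs none of these ingredients. The saving comes from imposing
finiteness only at the end: the absence of an equivariant \(2\)-sphere passes to
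subcomplexes, and a sphere in a suspension meets only finitely many cells. It
then suffices to have one torsion-free group, however large, with an acyclic
subgroup of index two. We write down such a group and check both properties
directly. Our complexes are extracted by compactness, and we do not claim that
they are aspherical homology spheres, which Theorem~\ref{thm:main} does not
require.

The existence of such a group is not new, as it also follows from Leary's
theorem applied to \(\mathbb{RP}^\infty\). Our direct construction draws on
familiar ideas. The K\"unneth induction that proves acyclicity goes back to
Mather~\cite{Mather} and to Baumslag, Dyer, and Heller~\cite{BDH}, and underlies
the pseudo-mitotic, or binate, groups of Varadarajan~\cite{Var} and
Berrick~\cite{Berrick}. Related towers of acyclic groups appear
in~\cite[Example~3.20]{FFLM} and~\cite[Section~3]{CHS}, and acyclic groups with
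prescribed center are constructed in~\cite{BDH} and~\cite{PW}. What we add is
the reduction of Theorem~\ref{thm:main} to one group, and a tower in which
torsion-freeness and the subgroup of index two are both evident.

\section{Proof of the Main Result}

We first give a criterion that turns a suitable group into the required
complexes, and then construct the group. Homology has integer coefficients. A
group \(N\) is \emph{acyclic} if \(H_k(N)=0\) for all \(k\geq 1\), where
\(H_k(N)\) is the homology of a \(K(N,1)\) space. In the criterion, the use of
the Hurewicz theorem and of extension over hemispheres
follows~\cite[Proposition~8.1]{DM} and~\cite[Lemma~1]{Dan}; we include the whole
argument.

\begin{lemma}\label{lem:criterion}
Suppose that a torsion-free group \(\Gamma\) has an acyclic subgroup \(N\) of
index two. Then, for each \(n\geq 2\), there is a finite free simplicial
\(\Ztwo\)-complex \(\mathcal K\) with \(\dim\mathcal K=n\),
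\(\coind(\mathcal K)=1\), and \(\coind(\susp(\mathcal K))=n+1\).
\end{lemma}

\begin{proof}
Choose a simplicial complex \(Y\), possibly infinite, which is a
\(K(\Gamma,1)\); one exists for every group
\cite[Example~1B.7 and Theorem~2C.5]{Hatcher}. Let \(p\colon X\to Y\) be the
double cover corresponding to \(N\). Then \(X\) is a \(K(N,1)\), so it has the
homology of a point. The nontrivial deck transformation makes \(X\) a free
simplicial \(\Ztwo\)-complex.

There is no equivariant map \(f\colon\Sphere^2\to X\). Indeed, given such a map,
let \(\gamma\) be a path in \(\Sphere^2\) from a point \(x\) to \(-x\). The map
\(p\circ f\) factors through \(\mathbb{RP}^2\), where \(\gamma\) becomes a loop
of order two. As \(\pi_1(Y)\cong\Gamma\) is torsion-free, the loop
\(p\circ f\circ\gamma\) is null-homotopic, so its lift \(f\circ\gamma\) is
closed. But this lift joins the distinct points \(f(x)\) and \(-f(x)\).

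The \(n\)-skeleton \(X^{(n)}\) is connected and has no reduced homology below
degree \(n\). Its suspension is thus simply connected and has no reduced
homology below degree \(n+1\), so it is \(n\)-connected by the Hurewicz theorem.
For \(m\leq n\), any equivariant map \(\Sphere^m\to\susp(X^{(n)})\) therefore
extends over the upper hemisphere of \(\Sphere^{m+1}\), and then by equivariance
over the lower one. Beginning with \(\Sphere^0\), we reach an equivariant map
\[
g\colon\Sphere^{n+1}\rightarrow\susp(X^{(n)}).
\]

By compactness, the image of \(g\) lies in \(\susp(L)\) for some finite
subcomplex \(L\subseteq X^{(n)}\). Add to \(L\) an edge path from a vertex to its
antipode, and put \(\mathcal K=L\cup(-L)\). This path and its antipodal copy
define an equivariant map \(\Sphere^1\to\mathcal K\). Since
\(\mathcal K\subseteq X\) receives no equivariant map from \(\Sphere^2\), we get
\(\coind(\mathcal K)=1\). Finally, the Borsuk--Ulam theorem bounds the co-index
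of a finite free simplicial \(\Ztwo\)-complex by its
dimension~\cite[Proposition~5.3.2]{Matousek}. Together with the map \(g\), this
gives
\[
n+1\leq\coind(\susp(\mathcal K))\leq\dim\mathcal K+1\leq n+1,
\]
so equality holds throughout.
\end{proof}

We turn to the group. Three standard facts about group homology will be used;
see~\cite{Brown}.
\begin{enumerate}
\item[(a)] Inner automorphisms induce the identity on homology.
\item[(b)] The homology of an increasing union of groups is the direct limit of
their homologies.
\item[(c)] If \(k\geq 1\) and \(H_i(A)=0\) for \(0<i<k\), then the two
projections induce an isomorphism \(H_k(A\times A)\cong H_k(A)\oplus H_k(A)\).
This is a case of the K\"unneth formula.
\end{enumerate}

Fix a countably infinite set \(\Omega\), and a free group \(F\) with a
homomorphism onto the group of all permutations of \(\Omega\). For a group
\(A\), let
\[
W(A)=A^\Omega\rtimes F,
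\]
where \(A^\Omega\) is the group of all functions \(\Omega\to A\), and \(F\) acts
by permuting the coordinates. We regard \(A\) as the subgroup of \emph{constant}
functions in \(W(A)\). Iterating, we obtain a group
\[
W^\infty(A)=\bigcup_{j\geq 0}W^j(A),
\qquad
A\subseteq W(A)\subseteq W^2(A)\subseteq\cdots.
\]
The idea of the next proof is that a homology class of lowest positive degree
defines a finitely additive, permutation-invariant measure on \(\Omega\), and
such a measure has total mass zero.

\begin{lemma}\label{lem:acyclic}
For every group \(A\), the group \(W^\infty(A)\) is acyclic.
\end{lemma}

\begin{proof}
Write \(N=W^\infty(A)\) and \(N_j=W^j(A)\). Let \(k\geq 1\), assume inductively
that \(H_i(N)=0\) for \(0<i<k\), and let \(\zeta\in H_k(N)\). Consider the
homomorphisms
\[
d(x)=(x,x),\qquad u(x)=(x,1),\qquad v(x)=(1,x).
\]
The classes \(d_*\zeta\) and \(u_*\zeta+v_*\zeta\) both project to
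\((\zeta,\zeta)\), so they are equal by~(c). By~(b), applied to \(N\) and to
\(N\times N=\bigcup_j (N_j\times N_j)\), there are an index \(j\) and a class
\(z\in H_k(N_j)\) representing \(\zeta\) such that
\begin{equation}
d_*z=u_*z+v_*z\qquad\text{in }H_k(N_j\times N_j).
\label{eq:primitive}
\end{equation}

For \(S\subseteq\Omega\), let
\(e_S\colon N_j\to N_j^\Omega\subseteq N_{j+1}\) be the homomorphism sending
\(x\) to the function equal to \(x\) on \(S\) and to \(1\) elsewhere. Put
\[
\mu(S)=(e_S)_*z\in H_k(N_{j+1}).
\]
If \(S\) and \(T\) are disjoint, then \((x,y)\mapsto e_S(x)e_T(y)\) is a
homomorphism \(N_j\times N_j\to N_{j+1}\). Applying it to \eqref{eq:primitive}
gives
\[
\mu(S\cup T)=\mu(S)+\mu(T).
\]
For \(\sigma\in F\) we have \(\sigma e_S(x)\sigma^{-1}=e_{\sigma S}(x)\), so
\(\mu(\sigma S)=\mu(S)\) by~(a).

Any two infinite subsets of \(\Omega\) with infinite complements differ by a
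permutation, so \(\mu\) takes the same value \(c\) on all of them. Such a set is
the disjoint union of two others, whence \(c=2c\) and \(c=0\). The set
\(\Omega\) is also a disjoint union of two of them, so \(\mu(\Omega)=0\). But
\(e_\Omega\) is the inclusion \(N_j\subseteq N_{j+1}\). Hence \(z\) vanishes in
\(H_k(N_{j+1})\), and \(\zeta=0\).
\end{proof}

\begin{theorem}\label{thm:existence}
There is a torsion-free group with an acyclic subgroup of index two.
\end{theorem}

\begin{proof}
Let \(\langle t\rangle\) be an infinite cyclic group, and consider
\[
N=W^\infty(\langle t^2\rangle)\subseteq W^\infty(\langle t\rangle)=\Lambda.
\]
If \(A\) is torsion-free, then so is \(W(A)\), because \(A^\Omega\) and \(F\)
are. Hence \(\Lambda\) is torsion-free. A constant function whose value is
central in \(A\) is central in \(W(A)\), so \(t\) is central in \(\Lambda\). A
constant function whose value lies outside a subgroup \(A'\subseteq A\) lies
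outside \(W(A')\), so \(t\notin N\). Since \(t^2\in N\), it follows that
\(\Gamma=N\cup tN\) is a subgroup of \(\Lambda\) containing \(N\) with index
two. It is torsion-free, and \(N\) is acyclic by Lemma~\ref{lem:acyclic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:criterion} to the group of Theorem~\ref{thm:existence}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDH}
G.~Baumslag, E.~Dyer, and A.~Heller, \emph{The topology of discrete groups},
J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem{Berrick}
A.~J. Berrick, \emph{Universal groups, binate groups and acyclicity}, Group
Theory (Singapore, 1987), de Gruyter, Berlin, 1989, pp.~253--266.

\bibitem{Brown}
K.~S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics,
vol.~87, Springer, New York, 1982.

\bibitem{Csorba}
P.~Csorba, \emph{Homotopy types of box complexes}, Combinatorica \textbf{27}
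(2007), 669--682.

\bibitem{CHS}
J.~Curda, S.~Hua, and R.~Slutsky, \emph{\(C^*\)-algebras constructed using
acyclic groups}, arXiv:2611.21817, 2026.

\bibitem{Dan}
H.~R. Daneshpajouh, \emph{On the gap between the co-indices of a free
\(\Ztwo\)-space and its suspension}, arXiv:2607.06061, 2026.

\bibitem{DM}
H.~R. Daneshpajouh and F.~Meunier, \emph{Box complexes: at the crossroad of
graph theory and topology}, Discrete Math. \textbf{348} (2025);
arXiv:2307.00299.

\bibitem{FFLM}
F.~Fournier-Facio, C.~L\"oh, and M.~Moraschini, \emph{Bounded cohomology and
binate groups}, J. Aust. Math. Soc. \textbf{115} (2023), 204--239.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, Cambridge,
2002.

\bibitem{KT}
D.~M. Kan and W.~P. Thurston, \emph{Every connected space has the homology of a
\(K(\pi,1)\)}, Topology \textbf{15} (1976), 253--258.

\bibitem{Leary}
I.~J. Leary, \emph{A metric Kan--Thurston theorem}, J. Topol. \textbf{6} (2013),
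251--284.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy},
J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.

\bibitem{Mather}
J.~N. Mather, \emph{The vanishing of the homology of certain groups of
homeomorphisms}, Topology \textbf{10} (1971), 297--298.

\bibitem{Matousek}
J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Universitext, Springer,
Berlin, 2003.

\bibitem{PW}
M.~Palmer and X.~Wu, \emph{Embedding groups into acyclic groups},
arXiv:2510.16879, 2025.

\bibitem{STV}
G.~Simonyi, G.~Tardos, and S.~T. Vre\'cica, \emph{Local chromatic number and
distinguishing the strength of topological obstructions}, Trans. Amer. Math.
Soc. \textbf{361} (2009), 889--908.

\bibitem{Var}
K.~Varadarajan, \emph{Pseudo-mitotic groups}, J. Pure Appl. Algebra \textbf{37}
(1985), 205--213.

\end{thebibliography}
\end{document}
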